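\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ot}{\otimes}

\title{Polyvector Fields and Third Order Theta Functions\\
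for Moduli Spaces of Rank Two Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be the moduli space of stable rank two bundles with fixed determinant
of odd degree on a curve of genus $g\ge2$. The invariant three-form of
$\mathfrak{sl}_2$ defines trivector fields on $M$, and Hitchin asked whether
they generate all polyvector fields. They are fixed by the two-torsion points
of the Jacobian, so the question concerns invariant fields. We answer it for
every curve. Products of the trivector fields span all invariant fields of top
degree $3g-3$. For $g\ge3$, however, there are nonzero invariant fields of
degree $3g-5$. Thus the invariant algebra is generated by Hitchin's fields if
and only if $g=2$. The new fields are built from the Szeg\H{o} kernel of the
adjoint bundle.
\end{abstract}

\section{Introduction}

In 2010 Hitchin \cite{H} showed that the bi-invariant forms on a simple Lie
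group $G$ give rise to holomorphic polyvector fields on the moduli space of
stable $G$-bundles over a curve $C$. These fields commute under the Schouten
bracket. The first of them has degree three, in accordance with the vanishing
theorems of Narasimhan and Ramanan \cite{NR} for vector fields and of Hitchin
\cite{H} for bivector fields. A conjecture of \cite{H} on the non-vanishing of
primitive forms was subsequently studied by Bushek and Kumar \cite{BK} and by
Jia \cite{J}.

Here we are concerned with another problem from \cite{H}. Let $M$ be the moduli
space of stable rank two bundles with fixed determinant. The construction
gives maps
\begin{equation}\label{e-h}
h_l\colon\Lambda^lH^1(C,K^{-2})\longrightarrow H^0(M,\Lambda^{3l}T_M).
\end{equation}
Hitchin asked whether they are surjective and, more generally, whether every
polyvector field is generated by the image of $h_1$. He pointed out that his
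fields are invariant under the group $\Gamma$ of line bundles with trivial
square, and he considered in particular the space of invariant anticanonical
sections, which corresponds to $l=g-1$. It is therefore the $\Gamma$-invariant
fields for which generation has to be decided. To our knowledge this has
remained open.

Our first result (Theorem~\ref{t-top}) is that for determinant of odd degree
the map $h_{g-1}$ is onto the invariant sections, while for trivial determinant
it misses a space of dimension $2^g$. We deduce this from Beauville's duality
between the determinant bundle for $\mathrm{SO}(3)$ and theta functions of
order three \cite{B}. Our second and main result (Theorem~\ref{t-new}) is that
for odd degree and every curve of genus $g\ge3$ there are nonzero invariant
polyvector fields of degree $3g-5$. This degree is not divisible by three, so
the answer to the generation question is negative.

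The main tool is the Szeg\H{o} kernel of $\ad E\ot L$, where $L$ runs through
the line bundles of degree $g-1$. Such kernels and their relation to theta
functions were studied by Fay \cite{F} and by Ben-Zvi and Biswas \cite{BB}.
After clearing denominators the kernel is a third order theta function of $L$
with a pole on the diagonal of $C\times C$. We pair it with families of dual
theta functions which vanish on the diagonal. The result is a two-form on $M$
with values in the anticanonical bundle. That suitable families exist follows
from an index computation together with the Koszul relations among the
derivatives of Riemann's theta function.

Section~\ref{s-prelim} contains the definitions and the known results that we
use. The theorems are stated in Section~\ref{s-main}, and Theorem~\ref{t-top}
is proved in Section~\ref{s-top}. In Section~\ref{s-szego} we embed the dual of
a certain cohomology group into the space of polyvector fields of degree
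$3g-5$. In Section~\ref{s-proof} we bound the dimension of this group and
complete the proofs.

We use the following conventions. All varieties are defined over $\CC$. The
letter $C$ denotes a smooth connected projective curve of genus $g\ge2$, and
$K$ is its canonical bundle. Points of $C\times C$ are written $(x,y)$, the
diagonal is $\Delta$, and subscripts $x$ and $y$ indicate pull-backs from the
two factors or fibres at these points. Other pull-backs along projections are
suppressed, as are tensor signs between line bundles. A group or an involution
written as a superscript denotes invariants.

\section{Preliminaries}\label{s-prelim}

General references are \cite{ACGH} for theta divisors of curves and \cite{BL}
for abelian varieties.

\subsection*{Hitchin's fields}
From now on $M$ is the moduli space of stable rank two bundles with a fixed
determinant of odd degree. It is a smooth projective variety of dimension
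$3g-3$. The bundles $\ad E$ of traceless endomorphisms form a vector bundle
$\cA$ on $M\times C$, which we identify with its dual by the trace form. The
cotangent bundle $\Omega_M$ has fibre $H^0(C,\ad E\ot K)$ at $E$, and
$H^1(C,\ad E\ot K)=0$. The group $\Gamma=\Pic^0(C)[2]$ acts on $M$ by tensor
product. Since $\ad(E\ot\eta)=\ad E$, it also acts on $\cA$, and this induces
the natural action on $\Omega_M$.

For cotangent vectors $\alpha,\beta,\gamma$ we have
$\tr(\alpha[\beta,\gamma])\in H^0(C,K^3)$. Hence each element of
$H^1(C,K^{-2})=H^0(C,K^3)^*$ defines a $\Gamma$-invariant trivector field.
These are \emph{Hitchin's fields}, and their exterior products define the maps
\eqref{e-h}. We write $Y_x$ for the field given by evaluation at $x\in C$. It
is defined up to a nonzero factor. The same definitions apply to the moduli
space $M_0$ of stable rank two bundles with trivial determinant.

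\subsection*{Theta functions}
Let $J=\Pic^{g-1}(C)$, and let $\cP$ be a Poincar\'e bundle on $J\times C$
which is trivial along $J\times\{x_0\}$ for some point $x_0$. The tangent
spaces of $J$ are identified with $V:=H^1(C,\cO)$. For $\alpha\in\Pic^0(C)$
put
\[
\Theta_\alpha=\{L\in J\mid H^0(C,L\alpha)\ne0\},\qquad \Theta=\Theta_{\cO},
\]
and let $\theta_\alpha$ and $\theta$ be the sections defining these divisors.
The divisors $\Theta_\alpha$ are irreducible and pairwise distinct. A point
$L\in\Theta$ is smooth if and only if $h^0(L)=1$. In that case the image of the
multiplication map
\begin{equation}\label{e-petri}
H^0(KL^{-1})\ot H^0(L)\longrightarrow H^0(K)=V^*
\end{equation}
is the line spanned by $d\theta(L)$. If $C$ is not hyperelliptic, then
$\Sing\Theta$ has codimension four in $J$ for $g\ge4$ and is empty for $g=3$.

The involution $\iota(L)=KL^{-1}$ preserves $\Theta$, so it acts on the sheaf
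$\cO(n\Theta)$ of rational functions with poles of order at most $n$ along
$\Theta$. The words \emph{even} and \emph{odd} refer to this action. Thus
$\theta$ is even. All sections of $\cO(2\Theta)$ are even. The space $U$ of odd
sections of $\cO(3\Theta)$ satisfies
\begin{equation}\label{e-U}
\dim U=\tfrac12(3^g-1).
\end{equation}
Since $H^0(\Theta,\cO(3\Theta))=H^0(J,\cO(3\Theta))/\theta H^0(J,\cO(2\Theta))$,
restriction gives an isomorphism
\begin{equation}\label{e-restr}
U\xrightarrow{\ \sim\ }H^0(\Theta,\cO(3\Theta))^{\mathrm{odd}}.
\end{equation}

We need two further classical facts.
\begin{itemize}
\item[(T1)] If $\cD$ is a line bundle on $J$ algebraically equivalent to
$\cO(2\Theta)$, then its theta group is a central extension of $\Gamma$ by
$\CC^*$ whose commutator is the Weil pairing. This group acts irreducibly on
$H^0(J,\cD)$, see \cite{M}.
\item[(T2)] If $\cD$ and $\cD'$ are algebraically equivalent to $\cO(m\Theta)$
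and $\cO(n\Theta)$ with $m\ge2$ and $n\ge3$, then the multiplication map
$H^0(\cD)\ot H^0(\cD')\to H^0(\cD\cD')$ is surjective, see \cite{K} and
\cite[Section~7.3]{BL}.
\end{itemize}

\subsection*{Determinant bundles}
Let $\cV$ be a vector bundle on $B\times C$ whose restrictions $\cV_b$ have
Euler characteristic zero. Locally on $B$ its cohomology along $C$ is computed
by a map $u$ between vector bundles of equal rank. The determinants $\det u$
glue to the \emph{theta section} $\theta_\cV$ of the inverse of the determinant
of cohomology. This section vanishes at $b$ if and only if $H^0(\cV_b)\ne0$.

Take $B=M\times J$ and $\cV=\cA\ot\cP$. Since $\det\ad E$ is trivial, the
inverse determinant restricts to $\cO(3\Theta)$ on each $\{E\}\times J$. If
$L=K(-x_1-\dots-x_{g-1})$ with distinct points $x_i$, then on $M\times\{L\}$
we may take for $u$ the evaluation map
\begin{equation}\label{e-ev}
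\Omega_M\longrightarrow\bigoplus_{i=1}^{g-1}(\cA\ot K)_{x_i}.
\end{equation}
By the see-saw principle the inverse determinant is therefore
$K_M^{-1}\boxtimes\cO(3\Theta)$, compatibly with the action of $\Gamma$. Its
theta section is a tensor
\[
\vartheta\in H^0(M,K_M^{-1})^\Gamma\ot H^0(J,\cO(3\Theta)).
\]
Now $M/\Gamma$ is the component of the moduli space of
$\mathrm{SO}(3)$-bundles with $w_2\ne0$. The main theorem of \cite{B}, for
$\mathrm{SO}(3)$, can be stated as follows.
\begin{itemize}
\item[(T3)] Contraction with $\vartheta$ is an isomorphism from the dual of
$H^0(M,K_M^{-1})^\Gamma$ onto $U$. For $g\ge3$ the corresponding map for $M_0$
is an isomorphism onto the space of even sections of $\cO(3\Theta)$.
\end{itemize}
In the second sentence we used that for $g\ge3$ the complement of $M_0$ in the
normal moduli space of semistable bundles has codimension at least two.

\section{Main Results}\label{s-main}

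\begin{theorem}\label{t-top}
{\em (a)} For $g\ge2$ the map
$h_{g-1}\colon\Lambda^{g-1}H^1(C,K^{-2})\to H^0(M,\Lambda^{3g-3}T_M)^\Gamma$
is surjective.

{\em (b)} For $g\ge3$ the image of the corresponding map for $M_0$ has
codimension $2^g$ in $H^0(M_0,\Lambda^{3g-3}T_{M_0})^\Gamma$.
\end{theorem}

For $g\ge3$ define
\[
b(g)=\tfrac12(g-1)\bigl((g-9)3^{g-2}+1\bigr)+(3g-6)2^g-4g^2+9g+3 .
\]
The values for $g=3,\dots,8$ are $1$, $5$, $22$, $76$, $335$ and $1879$. For
$g\ge9$ the first summand is positive and $(3g-6)2^g>4g^2$. Hence $b(g)>0$ for
all $g\ge3$.

\begin{theorem}\label{t-new}
For every curve of genus $g\ge3$ we have
\[
\dim H^0(M,\Lambda^{3g-5}T_M)^\Gamma\ \ge\ b(g)\ >\ 0 .
\]
\end{theorem}

\begin{corollary}\label{c-gen}
The algebra $\bigoplus_pH^0(M,\Lambda^pT_M)^\Gamma$ is generated by Hitchin's
fields if and only if $g=2$.
\end{corollary}

\begin{remarks}
(i) Hitchin's fields commute under the Schouten bracket. So the corollary
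remains true if generation is understood in the sense of Gerstenhaber algebras.

(ii) We have $b(g)\sim g^23^g/18$. For large $g$ there are thus more invariant
fields in degree $3g-5$ than in top degree. We do not determine the exact
dimension, nor the least degree in which generation fails.
\end{remarks}

\section{Proof of Theorem~\ref{t-top}}\label{s-top}

Let $x_1,\dots,x_{g-1}$ be distinct points and put $L=K(-x_1-\dots-x_{g-1})$.
The form $\tr(\alpha[\beta,\gamma])$ is a volume form on $\mathfrak{sl}_2$.
Hence $Y_{x_1}\wedge\dots\wedge Y_{x_{g-1}}$ is a nonzero constant multiple of
the determinant of \eqref{e-ev}, that is, of $\vartheta(\,\cdot\,,L)$. Point
evaluations span $H^0(K^3)^*$, so these products span the image of $h_{g-1}$.
The line bundles $L$ which occur form a dense subset of $\Theta$.

It follows that under (T3) the annihilator of the image of $h_{g-1}$ consists
of the elements of $U$ which vanish on $\Theta$. By \eqref{e-restr} it is zero,
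and (a) is proved. For $M_0$ the same argument identifies the annihilator with
the space of even sections of $\cO(3\Theta)$ vanishing on $\Theta$. This is the
space $\theta H^0(J,\cO(2\Theta))$ of dimension $2^g$, which gives (b).\qed

\section{Szeg\H{o} kernels and polyvector fields}\label{s-szego}

\subsection*{Szeg\H{o} kernels in families}
Let $\cV$ be a family of bundles of Euler characteristic zero over a smooth
irreducible variety $B$, and suppose that $\theta_\cV$ is not identically zero.
If $\theta_\cV(b)\ne0$, then $\cV_b\boxtimes(\cV_b^*\ot K)$ has no cohomology.
Hence there is a unique section
\[
S_b\in H^0\bigl(C\times C,\ (\cV_b\boxtimes(\cV_b^*\ot K))(\Delta)\bigr)
\]
with polar part $\id\,dy/(x-y)$, the \emph{Szeg\H{o} kernel}. For a vector $v$
in the fibre $(\cV_b\ot K^{-1})_y=\cV_b(y)|_y$, the section $S_b(\,\cdot\,,y)v$
is the unique section of $\cV_b(y)$ with polar part $v$.

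The next lemma is a form of Cramer's rule, compare \cite{F,BB}. We give the
proof because we need it also at points where $\theta_\cV$ vanishes.

\begin{lemma}\label{l-cramer}
{\em (i)} The product $F=\theta_\cV S$ extends to $B\times C\times C$ with at
most a simple pole along $B\times\Delta$ and no other poles.

{\em (ii)} Let $x\ne y$, and let $v$ and $\varphi$ be nowhere vanishing local
sections of $(\cV\ot K^{-1})_y$ and $\cV_x^*$ on $B$. Let $\cV'\subset\cV(y)$
be the sheaf of sections whose polar part at $y$ is a multiple of $v$ and whose
value at $x$ is annihilated by $\varphi$. Then
$\varphi(F(x,y)v)=\theta_{\cV'}$ up to a unit.
\end{lemma}

\begin{proof}
The statements are local on $B$. Choose an effective divisor $D$ on $C$,
disjoint from the points under consideration, such that $H^1(\cV_b(D))=0$ for
all $b$. Then $\theta_\cV=\det u$ for the restriction map
\[
u\colon H^0(\cV_b(D))\longrightarrow H^0(\cV_b(D)|_D).
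\]
Locally in $(b,y)$ we can choose a section $s$ of $\cV_b(D+y)$ with polar part
$v$ at $y$, depending regularly on $(b,y)$. Where $u$ is invertible,
\[
S(\,\cdot\,,y)v=s-u^{-1}(s|_D).
\]
Since $(\det u)u^{-1}$ is regular, (i) follows. The cohomology of $\cV'_b$ is
computed by the map
\[
H^0(\cV_b(D))\oplus\CC s\longrightarrow H^0(\cV_b(D)|_D)\oplus\CC,\qquad
t\longmapsto\bigl(t|_D,\varphi(t(x))\bigr).
\]
Replacing the basis vector $s$ by $s-u^{-1}(s|_D)$, we see that its determinant
is $(\det u)\,\varphi(S(x,y)v)$ where $u$ is invertible. Both sides are
regular, so (ii) holds everywhere.
\end{proof}

Consider on $J\times C\times C$ the line bundle
\[
\cB=\cO(3\Theta)\ot\cP_x\ot(K\cP^{-1})_y .
\]
Its restriction to $J\times\{(x,y)\}$ is $\cO(2\Theta+\Theta_\xi)$, where
$\xi=\cO(y-x)$. Its direct image on $C\times C$ is thus a vector bundle $\cU$
of rank $3^g$, and the higher direct images vanish. Applying the lemma to
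$\cA\ot\cP$ we obtain a $\Gamma$-invariant section
\begin{equation}\label{e-F}
F\in H^0\bigl(M\times C\times C,\ K_M^{-1}\ot\cA_x\ot\cA_y\ot\cU(\Delta)\bigr).
\end{equation}
We write $F_E$ for its value at $E$.

An unstable bundle $E$ with the given determinant belongs to a family over a
smooth irreducible base whose general member is stable. Applied to such a
family, the lemma defines $F_E$ in this case too, up to a nonzero factor. Every
rank two bundle of odd degree can be twisted so as to have the given
determinant, and twisting does not change $\ad E$.

\begin{proposition}\label{p-span}
Let $x\ne y$. As $E$ runs through all rank two bundles of odd degree, the
matrix coefficients of $F_E(x,y)$ span the fibre
$\cU_{(x,y)}=H^0(J,\cO(2\Theta+\Theta_\xi))$.
\end{proposition}

\begin{proof}
Let $W$ be their span. For $\eta\in\Gamma$ put
$\cD_\eta=\cO(\Theta_\xi+\Theta_\eta)$. By the theorem of the square,
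$\cD_\eta(\Theta_\eta)\cong\cO(2\Theta+\Theta_\xi)$. We first show that
\begin{equation}\label{e-W}
\theta_\eta\,H^0(J,\cD_\eta)\subset W\qquad\text{for all }\eta\in\Gamma.
\end{equation}

(a) Let $\eta$ be trivial. For $N\in\Pic^1(C)$ take $E=N\oplus\cO$, so that
$\ad E=N\oplus\cO\oplus N^{-1}$. In Lemma~\ref{l-cramer}\,(ii) choose $v$ in
the last summand and let $\varphi$ be the projection to the first one. The
modified bundle is $N(-x)\oplus\cO\oplus N^{-1}(y)$. Hence $W$ contains the
section with divisor
\[
\Theta+\Theta_{N(-x)}+\Theta_{N^{-1}(y)} .
\]
The divisors $\Theta_{N(-x)}+\Theta_{N^{-1}(y)}$ are permuted by the
translations in $\Gamma$. The span of the corresponding sections is therefore
stable under the theta group, and by (T1) it is all of $H^0(\cD_\eta)$.

(b) Let $\eta$ be nontrivial, and let $\eta^\perp\subset\Gamma$ be its
orthogonal complement for the Weil pairing. For
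$\alpha\in\Gamma\setminus\eta^\perp$ the orthogonal bundle
$\alpha\oplus\alpha\eta\oplus\eta$ has trivial determinant. Its second
Stiefel--Whitney class is the cup product of $\alpha$ and $\eta$, which is
nonzero. So it equals $\ad E$ for a bundle $E$ of odd degree. Modifying the
first summand at both $x$ and $y$, we find that $W$ contains the section with
divisor $D_\alpha+\Theta_\eta$, where
\[
D_\alpha=\Theta_{\alpha\xi}+\Theta_{\alpha\eta}.
\]
The divisors $D_\alpha$ are permuted by $\eta^\perp$. Let $G$ be the preimage
of $\eta^\perp$ in the theta group of $\cD_\eta$. It has index two. A lift of
$\eta$ is central in $G$ and anticommutes with the elements outside $G$. By
(T1), its two eigenspaces in $H^0(\cD_\eta)$ are irreducible $G$-modules, and
they are not isomorphic. Since $\xi$ is nontrivial, $D_\alpha$ is not invariant
under translation by $\eta$. So the section with divisor $D_\alpha$ lies in
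neither eigenspace, and it generates $H^0(\cD_\eta)$ as a $G$-module. This
proves \eqref{e-W}.

(c) Choose an origin of $J$ and let $\mu\colon J\to J$ be multiplication by
two. The bundles $\mu^*\cO(\Theta)$ and $\mu^*\cO(\Theta+\Theta_\xi)$ are
algebraically equivalent to $\cO(4\Theta)$ and $\cO(8\Theta)$. By (T2) the map
\[
H^0(\mu^*\cO(\Theta))\ot H^0(\mu^*\cO(\Theta+\Theta_\xi))\longrightarrow
H^0(\mu^*\cO(2\Theta+\Theta_\xi))
\]
is surjective. It remains so on the invariants of the Galois group of $\mu$.
The decomposition of $\mu_*\cO$ under this group is
$\bigoplus_{\eta\in\Gamma}\cO(\Theta_\eta-\Theta)$. Hence the map on invariants
is
\[
\bigoplus_{\eta\in\Gamma}H^0(\cO(\Theta_\eta))\ot H^0(\cD_\eta)\longrightarrow
H^0(\cO(2\Theta+\Theta_\xi)),
\]
and by \eqref{e-W} its image lies in $W$.
\end{proof}

\subsection*{Construction of the fields}
Let $\sigma$ be the involution $(L,x,y)\mapsto(KL^{-1},y,x)$ of
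$J\times C\times C$. We lift it to $\cB$ by combining the action of $\iota$ on
$\cO(3\Theta)$ with the flip
\[
L_x\ot(KL^{-1})_y\longrightarrow(KL^{-1})_y\ot L_x .
\]
Then $\sigma$ also acts on $\cB(\Delta)$, on $\cU(\Delta)$ and on their
cohomology.

\begin{proposition}\label{p-embed}
There is an injective linear map
\[
\bigl(H^2(J\times C\times C,\cB(\Delta))^\sigma\bigr)^*\longrightarrow
H^0(M,\Lambda^{3g-5}T_M)^\Gamma .
\]
\end{proposition}

\begin{proof}
We have $H^2(\cB(\Delta))=H^2(C\times C,\cU(\Delta))$. By Serre duality the
left hand side is the space of homomorphisms
\[
\lambda\colon\cU(\Delta)\longrightarrow\Omega^2_{C\times C}
\]
which commute with $\sigma$. Identify $\Omega^2_{C\times C}$ with $K_xK_y$, and
note that $\sigma$ then acts as minus the flip of the two factors. Applying
$\lambda$ to the section \eqref{e-F} we get a $\Gamma$-invariant element
$\lambda(F)$ of
\[
H^0\bigl(M\times C\times C,\ K_M^{-1}\ot(\cA\ot K)_x\ot(\cA\ot K)_y\bigr)
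=H^0(M,K_M^{-1}\ot\Omega_M\ot\Omega_M).
\]

Let $\sigma$ act on $\cA_x\ot\cA_y$ by the flip. The polar part of $S$ is the
symmetric tensor $\id\in\cA\ot\cA$ divided by $x-y$, so it changes sign under
$\sigma$. By uniqueness, $\sigma S=-S$. By (T3) the section $\vartheta$ is odd.
Hence $\sigma F=F$, and $\lambda(F)$ is fixed by $\sigma$. In view of the sign
noted above, this means that $\lambda(F)$ is skew-symmetric. It is therefore a
section of
\[
K_M^{-1}\ot\Lambda^2\Omega_M=\Lambda^{3g-5}T_M .
\]

Suppose that $\lambda(F)=0$. Then $\lambda(F_E)=0$ for all stable $E$, and by
specialisation for all $E$ of odd degree. By Proposition~\ref{p-span} the
homomorphism $\lambda$ vanishes outside $\Delta$. Hence $\lambda=0$.
\end{proof}

\section{Proof of Theorem~\ref{t-new}}\label{s-proof}

Until the last subsection we assume that $g\ge3$ and that $C$ is not
hyperelliptic.

The restriction of $\cB(\Delta)$ to $J\times\Delta$ is $\cO(3\Theta)$. Since
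$\sigma$ acts by $-1$ on the normal bundle of $\Delta$, it acts on this
restriction as $-\iota$. The invariant part of the cohomology of the
restriction is therefore $U\ot H^*(C,\cO)$. We obtain an exact sequence
\begin{equation}\label{e-les}
\begin{split}
H^0(\cB(\Delta))^\sigma\longrightarrow U
&\xrightarrow{\ \delta_0\ }H^1(\cB)^\sigma
\longrightarrow H^1(\cB(\Delta))^\sigma\\
\longrightarrow U\ot V
&\xrightarrow{\ \delta_1\ }H^2(\cB)^\sigma
\longrightarrow H^2(\cB(\Delta))^\sigma\longrightarrow0 .
\end{split}
\end{equation}
We shall bound the dimensions of $H^2(\cB)^\sigma$ and of $\ker\delta_1$ from
below.

Let $p$ denote projection to $J$. By the K\"unneth formula,
\[
Rp_*\cB=\cG(3\Theta),\qquad\text{where}\quad
\cG=Rp_*\cP\ot^{\mathbf L}Rp_*(K\cP^{-1}).
\]

\subsection*{The index}
\begin{lemma}\label{l-index}
We have $\dim H^2(\cB)^\sigma\ge\frac12\,g(g-1)3^{g-2}+\dim U$.
\end{lemma}

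\begin{proof}
By Grothendieck--Riemann--Roch both factors of $\cG$ have Chern character
$-\Theta$, see \cite[Chapter~VIII]{ACGH}. Since $\Theta^g=g!$, we get
\[
\chi(\cB)=\int_J\Theta^2e^{3\Theta}=g(g-1)3^{g-2}.
\]
The fixed locus of $\sigma$ consists of the curves $\{\kappa\}\times\Delta$,
where $\kappa$ is a theta characteristic. On such a curve $\cB$ restricts to
$K$, and the conormal bundle is $\cO^g\oplus K$. Put $k=c_1(K)$. In the
holomorphic Lefschetz formula \cite{AS} the curve contributes
\[
\pm2^{-g}\int_C\frac{e^k\,(1-k/2)}{1+e^k}
=\pm2^{-g-1}\int_C(1+k)(1-k/2)^2=0 .
\]
So the Euler characteristic of $H^*(\cB)^\sigma$ equals $\frac12\chi(\cB)$. The
groups $H^i(\cB)=H^i(C\times C,\cU)$ vanish for $i>2$. Moreover $H^0(\cB)=0$,
because a general $L\in J$ has no sections. Thus
\[
\dim H^2(\cB)^\sigma=\tfrac12\chi(\cB)+\dim H^1(\cB)^\sigma,
\]
and it remains to show that $\delta_0$ is injective.

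If $\delta_0f=0$, then $f$ is the polar part of a global section of
$\cB(\Delta)$. Over $J\setminus\Theta$ this section must be $fS$, where $S$ is
now the Szeg\H{o} kernel of the family $\cP$. For $x\ne y$ the section
$\theta S(x,y)$ has divisor $\Theta_\xi\ne\Theta$, by
Lemma~\ref{l-cramer}\,(ii). So $S(x,y)$ has a pole along $\Theta$, and $f$
vanishes on $\Theta$. By \eqref{e-restr}, $f=0$.
\end{proof}

\subsection*{The kernel of $\delta_1$}
For $v\in V$ let $\partial_v\theta\in H^0(\Theta,\cO(\Theta))$ be the
derivative of $\theta$ in the direction $v$.

\begin{lemma}\label{l-kernel}
Let $f_i\in U$ and $v_i\in V$. If $\sum_if_i\,\partial_{v_i}\theta=0$ on
$\Theta$, then $\delta_1(\sum_if_i\ot v_i)=0$.
\end{lemma}

\begin{proof}
(a) We first study the cohomology sheaves $\cH^i$ of $\cG$. We have
$Rp_*\cP=\cN[-1]$, where $\cN$ is locally the cokernel of a square matrix with
determinant $\theta$. So $\cN$ is a torsion-free $\cO_\Theta$-module which is
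invertible on the smooth locus. By relative duality,
$\cG=R\mathcal{H}om_J(\cN,\cN)[-1]$. The hypersurface $\Theta$ is smooth in
codimension one and hence normal. Therefore $\cH^0=0$ and
$\cH^1=\mathcal{E}nd(\cN)=\cO_\Theta$. The sheaf
\[
\cH^2=\cN\ot R^1p_*(K\cP^{-1})
\]
is an $\cO_\Theta$-module which is invertible on the smooth locus of $\Theta$.

We claim that $\cH^2$ has no nonzero local sections supported on $\Sing\Theta$.
Locally $\cG$ is a complex $G^0\to G^1\to G^2$ of free $\cO_J$-modules. If $Q$
is the kernel of the second map, we have exact sequences
\[
0\to G^0\to Q\to\cO_\Theta\to0,\qquad 0\to Q\to G^1\to G^2\to\cH^2\to0 .
\]
Thus $Q$ has projective dimension at most one, and $\cH^2$ has projective
dimension at most three. By the Auslander--Buchsbaum formula all associated
points of $\cH^2$ have codimension at most three in $J$. As $\Sing\Theta$
contains no such point, the claim follows.

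(b) Since $H^1(\Theta,\cO(3\Theta))=0$, the Leray spectral sequence shows that
the map $H^2(\cB)\to H^0(J,\cH^2(3\Theta))$ is injective. The top direct image
commutes with base change. By (a), a class in $H^2(\cB)$ is therefore zero as
soon as it restricts to zero on $\{L\}\times C\times C$ for every smooth point
$L$ of $\Theta$.

The restriction of $\delta_1(\sum_if_i\ot v_i)$ is the image of the vector
$\sum_if_i(L)v_i$ under the connecting map
\[
V=H^1(\Delta,\cO)\longrightarrow H^2(C\times C,L\boxtimes KL^{-1}).
\]
The Serre dual of this map is, up to sign, restriction to the diagonal, which
is the map \eqref{e-petri}. So its kernel is the tangent space of $\Theta$ at
$L$. By hypothesis $\sum_if_i(L)v_i$ lies in this space.
\end{proof}

\begin{lemma}\label{l-koszul}
We have $\dim\ker\delta_1\ge(3g-6)2^g-4g^2+9g+3$.
\end{lemma}

\begin{proof}
Choose a general basis $v_1,\dots,v_g$ of $V$ and put
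$s_i=\partial_{v_i}\theta$. Let $Z_0=\Theta$, and let $Z_i\subset\Theta$ be the
subscheme defined by $s_1,\dots,s_i$. The common zero locus of all derivatives
is $\Sing\Theta$, which is empty or of codimension three in $\Theta$. Hence for
$i\le3$ the scheme $Z_i$ is empty or of pure codimension $i$. Since $\Theta$ is
Cohen--Macaulay, $s_i$ is a non-zero-divisor on $Z_{i-1}$ for $i=1,2,3$.

For $i=1,2,3$ choose a subspace $R_i\subset H^0(\Theta,\cO(2\Theta))$
complementary to the kernel of restriction to $Z_{i-1}$. From the exact
sequence defining $\cO_\Theta$ we get
\[
h^0(\cO_\Theta(2\Theta))=2^g-1,\qquad h^0(\cO_\Theta(\Theta))=g,\qquad
h^0(\cO_\Theta)=1,\qquad h^1(\cO_\Theta)=g,
\]
and consequently $h^0(\cO_{Z_1}(\Theta))\le2g-1$. The sections of
$\cO_{Z_{i-1}}(2\Theta)$ which vanish on $Z_i$ are the products of $s_i$ with
sections of $\cO_{Z_{i-1}}(\Theta)$. It follows that
\begin{equation}\label{e-R}
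\dim R_1=2^g-1,\qquad\dim R_2=2^g-g-1,\qquad\dim R_3\ge2^g-3g .
\end{equation}

Given $r_{ij}\in R_i$ for $1\le i\le3$ and $i<j\le g$, form the element
\begin{equation}\label{e-kos}
\sum_{i,j}\bigl(r_{ij}s_i\ot v_j-r_{ij}s_j\ot v_i\bigr)\ \in\
H^0(\Theta,\cO(3\Theta))\ot V .
\end{equation}
The $r_{ij}$ extend to $J$ and are therefore even. The $s_i$ are odd, because
$\theta$ is even and $\iota$ acts on $V$ by $-1$. By \eqref{e-restr} we may
thus regard \eqref{e-kos} as an element of $U\ot V$. It lies in $\ker\delta_1$
by Lemma~\ref{l-kernel}.

Suppose that \eqref{e-kos} is zero. For $j>3$ the coefficient of $v_j$ gives
\[
r_{1j}s_1+r_{2j}s_2+r_{3j}s_3=0 .
\]
Restricting to $Z_2$ we find that $r_{3j}$ vanishes on $Z_2$, so $r_{3j}=0$.
Restricting to $Z_1$ we then get $r_{2j}=0$, and finally $r_{1j}=0$. The
coefficient of $v_3$ is now $r_{13}s_1+r_{23}s_2$, and in the same way
$r_{23}=r_{13}=0$. Then $r_{12}=0$ as well. Hence
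\[
\dim\ker\delta_1\ge(g-1)\dim R_1+(g-2)\dim R_2+(g-3)\dim R_3,
\]
and the assertion follows from \eqref{e-R}.
\end{proof}

\subsection*{Completion of the proofs}
By \eqref{e-les},
\[
\dim H^2(\cB(\Delta))^\sigma=\dim H^2(\cB)^\sigma-g\dim U+\dim\ker\delta_1 .
\]
By \eqref{e-U} and Lemmas~\ref{l-index} and~\ref{l-koszul} this number is at
least
\[
\tfrac12\,g(g-1)3^{g-2}-\tfrac12(g-1)(3^g-1)+(3g-6)2^g-4g^2+9g+3=b(g).
\]
Together with Proposition~\ref{p-embed} this proves Theorem~\ref{t-new} for
curves which are not hyperelliptic.

A hyperelliptic curve of genus $g\ge3$ is the special fibre of a smooth family
whose general fibre is not hyperelliptic. After an \'etale base change the
family has a section, the given determinant extends to it, and the groups
$\Gamma$ form a constant group scheme. The moduli spaces $M$ then form a smooth
projective family with an action of $\Gamma$. The dimension of
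$H^0(M,\Lambda^{3g-5}T_M)^\Gamma$ is upper semicontinuous in this family, so
the bound holds for the special fibre too. Theorem~\ref{t-new} is proved.\qed

\begin{proof}[Proof of Corollary~\ref{c-gen}]
Products of Hitchin's fields have degree divisible by three. So for $g\ge3$
they do not generate, by Theorem~\ref{t-new}.

Let $g=2$. There are no nonzero vector fields on $M$ by \cite{NR}, and
Theorem~\ref{t-top} covers degree three. It remains to show that there are no
nonzero invariant bivector fields. The variety $M$ is the intersection of two
diagonal quadrics in $\PP^5$, and $\Gamma$ acts by changing the signs of an
even number of the coordinates $z_0,\dots,z_5$, see \cite{N,DR}. These sign
changes preserve both quadratic forms and have determinant one, so
$\Lambda^2T_M\cong\Omega_M(2)$ equivariantly. Put $P=H^0(M,\cO(1))$. By the
Euler sequence, $H^0(\Omega_{\PP^5}(2)|_M)$ is the kernel of
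$P\ot P\to H^0(M,\cO(2))$. This kernel is the sum of $\Lambda^2P$ and the span
of the two quadrics. The conormal sequence
\[
0\longrightarrow\cO_M^2\longrightarrow\Omega_{\PP^5}(2)|_M
\longrightarrow\Omega_M(2)\longrightarrow0
\]
and $H^1(M,\cO)=0$ now give $H^0(M,\Omega_M(2))=\Lambda^2P$. Each basis vector
$z_i\wedge z_j$ transforms by a nontrivial character of $\Gamma$, and hence
$(\Lambda^2P)^\Gamma=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGH}
E.~Arbarello, M.~Cornalba, P.~A.~Griffiths and J.~Harris,
\emph{Geometry of algebraic curves I}, Springer, New York, 1985.

\bibitem{AS}
M.~F.~Atiyah and I.~M.~Singer, The index of elliptic operators III,
\emph{Ann.\ of Math.} 87 (1968), 546--604.

\bibitem{B}
A.~Beauville, Orthogonal bundles on curves and theta functions,
\emph{Ann.\ Inst.\ Fourier} 56 (2006), 1405--1418.

\bibitem{BB}
D.~Ben-Zvi and I.~Biswas, Theta functions and Szeg\H{o} kernels,
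\emph{Int.\ Math.\ Res.\ Not.} (2003), no.~24, 1305--1340.

\bibitem{BL}
C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, second edition,
Springer, Berlin, 2004.

\bibitem{BK}
N.~Bushek and S.~Kumar, Hitchin's conjecture for simply-laced Lie algebras
implies that for any simple Lie algebra,
\emph{Differential Geom.\ Appl.} 35 (2014), suppl., 210--223.

\bibitem{DR}
U.~V.~Desale and S.~Ramanan, Classification of vector bundles of rank~2 on
hyperelliptic curves, \emph{Invent.\ Math.} 38 (1976), 161--185.

\bibitem{F}
J.~Fay, The non-abelian Szeg\H{o} kernel and theta-divisor, in
\emph{Curves, Jacobians, and abelian varieties}, Contemp.\ Math.\ 136,
Amer.\ Math.\ Soc., 1992, 171--183.

\bibitem{H}
N.~Hitchin, Stable bundles and polyvector fields, in
\emph{Complex and differential geometry}, Springer Proc.\ Math.\ 8, Springer,
2011, 135--156; arXiv:1004.5313.

\bibitem{J}
B.~Jia, Hitchin's conjecture for $\mathfrak{sl}_n$ in odd prime degree,
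arXiv:2609.12118.

\bibitem{K}
S.~Koizumi, Theta relations and projective normality of abelian varieties,
\emph{Amer.\ J.\ Math.} 98 (1976), 865--889.

\bibitem{M}
D.~Mumford, On the equations defining abelian varieties I,
\emph{Invent.\ Math.} 1 (1966), 287--354.

\bibitem{NR}
M.~S.~Narasimhan and S.~Ramanan, Deformations of the moduli space of vector
bundles over an algebraic curve, \emph{Ann.\ of Math.} 101 (1975), 391--417.

\bibitem{N}
P.~E.~Newstead, Stable bundles of rank~2 and odd degree over a curve of
genus~2, \emph{Topology} 7 (1968), 205--215.

\end{thebibliography}

\end{document}
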